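\documentclass[a4paper,11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\chr}{char}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fm}{\mathfrak{m}}

\title{Singular curves with torsion-free differentials\\ in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Berger conjectured that a reduced curve over a perfect field is regular as soon as its module of K\"ahler differentials is torsion-free. Gao recently disproved this in characteristic zero. We show that the conjecture fails in characteristic two, where every equation of even degree creates additional torsion on the tangent cone. The construction starts from a sparse complex of subspaces of a finite vector space, and it gives a geometrically integral counterexample over every field. The conductor of the singular point contains the fourth power of its maximal ideal.
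\end{abstract}

\tableofcontents

\section{Introduction}

Many criteria for smoothness say that a module attached to a variety can only be well behaved if it is locally free. For a reduced curve $Y=\Spec A$ over a perfect field $k$, the module $\Omega_A=\Omega_{A/k}$ is locally free exactly at the regular points, and at the familiar singularities it fails to be free because it has torsion. At the node $xy=0$, for example, the nonzero form $x\,dy$ vanishes on both branches. Berger's conjecture \cite{Be63,Be94} predicts that this always happens: if $\Omega_A$ is torsion-free, then $A$ is regular. The purpose of this paper is to settle the conjecture in characteristic two, by a method that works over any field.

The conjecture is known, under various assumptions on the field, for curves of small deviation \cite{Be63,Ul81}, for graded curves \cite{Sc70} and for smoothable curves \cite{Ba77}. Corti\~nas, Geller and Weibel \cite{CGW98} proved it in characteristic zero when the conductor contains the cube of the maximal ideal $\fm$. Very recently, Gao \cite{Ga26} found a counterexample over every field of characteristic zero, with conductor $\fm^{32}$. His starting point is a cone over a finite set of points, built from binary matrices, whose torsion differentials all have degree two. He then perturbs the parametrization of the branches so that these differentials no longer vanish on them. We take this two-step strategy from \cite{Ga26}, together with the filtration argument that compares the curve with its tangent cone.

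Gao's proof integrates differential forms and uses characters with values $\pm1$, but positive characteristic also presents a more serious difficulty. A minimal equation of a cone whose degree is divisible by the characteristic always produces a torsion differential of that degree (Remark~\ref{R:even}). In characteristic two, the cone must therefore have no minimal equations in any even degree greater than two. At the same time, it must leave enough room in its normalization for the perturbation.

Our main observation is that these two requirements can be controlled separately by a subspace analogue of a simplicial complex. We attach a cone to each such complex. The \emph{minimal non-faces} govern its torsion in degrees greater than two (Proposition~\ref{P:cone}), while each \emph{top-dimensional face} can be used to detect one torsion differential of degree two (Proposition~\ref{P:criterion}). For characteristic two we need a complex with many four-dimensional faces, all of whose minimal non-faces have dimension three. We find one in Section~\ref{S:sparse} using the Lov\'asz local lemma.

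The result is Theorem~\ref{T:main}. Besides positive characteristic, it gives counterexamples in characteristic zero whose conductor contains $\fm^4$, and by \cite{CGW98} this exponent cannot be lowered there. Our singularities have many branches and are not Gorenstein, so we make no claim about unibranch or Gorenstein curves.

\subsection*{Author's note}

This paper was written by an AI system. No step of the argument relies on a computer calculation.

\section{Curves attached to a complex of subspaces}

Fix a field $k$, a prime power $q$ and an integer $n\ge4$. We call the linear subspaces of $\bF_q^n$ of dimension $1,2,3,4$ \emph{points}, \emph{lines}, \emph{planes} and \emph{solids}. Dimension always means dimension as a vector space. We write $\cP$ for the set consisting of all points and the zero subspace. Differentials are taken over $k$.

\begin{defn}\label{D:complex}
A \emph{complex} is a set $\cK$ of subspaces of $\bF_q^n$, called \emph{faces}, such that
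\begin{enumerate}
\item every subspace of a face is a face,
\item every line is a face, and every face has dimension at most $4$.
\end{enumerate}
A \emph{minimal non-face} is a subspace that is not a face, but all of whose proper subspaces are faces. We say that $\cK$ is \emph{sparse} if no two distinct solids of $\cK$ contain a common plane.
\end{defn}

We will associate to a sparse complex a curve singularity with one branch for each face. A suitable choice of complex gives the following.

\begin{thm}\label{T:main}
Let $k$ be a field of arbitrary characteristic. There is a geometrically integral affine curve $Y=\Spec A$ over $k$ and a maximal ideal $\fm\subset A$ with $A/\fm=k$ such that
\begin{enumerate}
\item $Y$ is smooth away from $\fm$, and $A_\fm$ is not regular,
\item $\Omega_A$ is torsion-free,
\item $\fm^4$ is contained in the conductor of $A$.
\end{enumerate}
If $k$ is infinite, the normalization of $Y$ can be taken to be $\bA^1_k$. In particular, Berger's conjecture is false over every perfect field of characteristic two.
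\end{thm}

In this section we reduce the theorem to the existence of a complex with certain properties. The proof is completed in Section~\ref{SS:proof}.

Let $\cK$ be a complex, and let $E=k^{\cK}$ be the algebra of $k$-valued functions on $\cK$. For any subspace $U\subset\bF_q^n$, let $e_U\in E$ be the function that equals $1$ on the faces containing $U$ and $0$ on the other faces. Then
\begin{equation}\label{E:mult}
e_0=1,\qquad e_Ue_{U'}=e_{U+U'},\qquad e_U=0\ \text{ if } U\notin\cK .
\end{equation}
The $e_U$ with $U\in\cK$ form a basis of $E$, because their matrix of values is unitriangular when faces are ordered by dimension. This is the usual basis of a M\"obius algebra \cite{So67}. Let $E_j\subset E$ be the span of the $e_U$ with $\dim U\le j$, so that $E_j=E$ for $j\ge4$. For a solid $W\in\cK$, let $\lambda_W:E\to k$ be the coefficient of $e_W$ in our basis. Thus $E_3$ is the common kernel of the $\lambda_W$.

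\subsection{Differentials of the cone}

\begin{defn}
The \emph{cone} of $\cK$ is the graded ring
\[
R=\bigoplus_{j\ge0}E_jt^j\subset E[t].
\]
\end{defn}

By \eqref{E:mult}, $R$ is generated by the elements $x_a=e_at$ for $a\in\cP$, and the product $x_ax_b$ depends only on the subspace $a+b$. We grade $\Omega_R$ by giving $dx_a$ degree one. The derivation $t\,\partial/\partial t$ of $R$ induces a graded $R$-linear map
\[
\iota:\Omega_R\to R,\qquad \iota(dx_a)=x_a .
\]

The next lemma plays the role of \cite[Lemma 3.1]{Ga26}. Its last case is a finite analogue of Gleason's theorem on measures on subspaces \cite{Gl57}. The proof never divides by two.

\begin{lem}\label{L:cubic}
Suppose that $q\ge3$ and that $q$ is invertible in $k$. For $a,b,c\in\cP$, the form $x_ax_b\,dx_c\in\Omega_R$ depends only on the subspace $a+b+c$.
\end{lem}

\begin{proof}
For $\dim U\le2$ and $c\in\cP$, write $[U|c]=(e_Ut^2)\,dx_c$. We must show that $[U|c]$ depends only on $U+c$. The only relation we use is the following consequence of the Leibniz rule:
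\begin{equation}\label{E:rel}
[a+b|c]+[a+c|b]=x_a\,d(x_bx_c)\quad\text{depends only on $a$ and $b+c$.}
\end{equation}
There is a single symbol with $U+c=0$, so three cases remain.

\medskip
\noindent\textit{The sum is a point $p$.} The symbols are $[0|p]$, $[p|0]$ and $[p|p]$. Compare $(b,c)=(0,p)$ with $(b,c)=(p,p)$ in \eqref{E:rel}, first for $a=p$ and then for $a=0$. This gives
\[
[p|p]+[p|0]=2[p|p],\qquad [0|p]+[p|0]=2[p|p].
\]
Hence the three symbols agree.

\medskip
\noindent\textit{The sum is a line $\ell$.} The symbols are $[\ell|p]$, $[r|p]$ and $[\ell|0]$, where $p\ne r$ are points of $\ell$. Let $p'\ne p''$ be points of $\ell$. As $q\ge3$, there are two further points $p,r$ on $\ell$. Taking $a=r$ and comparing $(p,p')$ with $(p,p'')$ gives
\[
[\ell|p']+[\ell|p]=[\ell|p'']+[\ell|p].
\]
So all the $[\ell|p]$ are equal to a single form $\eta$, and the expression \eqref{E:rel} equals $2\eta$ whenever $a$ is a point of $\ell$ and $b+c=\ell$.

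Now let $p\neq r$ be any points of $\ell$. Taking $a=r$ and $(b,c)=(r,p)$ gives $[r|p]+[\ell|r]=2\eta$, so $[r|p]=\eta$. Taking $a=r$ and comparing $(0,p)$ with $(p,p)$ gives $[r|p]+[\ell|0]=2\eta$, so $[\ell|0]=\eta$.

\medskip
\noindent\textit{The sum is a plane $H$.} The symbols are $[L|a]$, where $L\subset H$ is a line and $a$ is a point of $H$ not on $L$. Let $L_1,L_2,L_3$ be distinct lines of $H$ through a point $p$. Let $\ell\subset H$ be a line not containing $p$, and put $a_i=\ell\cap L_i$. Taking $a=p$ in \eqref{E:rel} and comparing $(a_1,a_2)$ with $(a_1,a_3)$ gives
\begin{equation}\label{E:plane}
[L_1|a_2]+[L_2|a_1]=[L_1|a_3]+[L_3|a_1].
\end{equation}
Fix $a_2$, and sum \eqref{E:plane} over the $q$ lines $\ell\neq L_2$ of $H$ through $a_2$. For $i=1,3$, the point $a_i$ runs once through the points of $L_i$ other than $p$. We obtain
\[
q\,[L_1|a_2]=\sum_{a_3}[L_1|a_3]+\sum_{a_1}\bigl([L_3|a_1]-[L_2|a_1]\bigr),
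\]
and the right-hand side is the same for all points $a_2\ne p$ of $L_2$. Any two points of $H$ off $L_1$ lie on a line $L_2$, which meets $L_1$ in some point $p$. Since $q$ is invertible, it follows that $[L_1|a]$ is a form $[L_1]$ independent of $a$. This holds for every line $L_1$ of $H$, so \eqref{E:plane} now says that $[L_2]=[L_3]$. Any two distinct lines of $H$ can serve as $L_2$ and $L_3$, so all the symbols agree.
\end{proof}

\begin{prop}\label{P:cone}
Suppose that $q\ge3$, and that $q$ and the dimensions of all minimal non-faces of $\cK$ are invertible in $k$. Then $\iota:(\Omega_R)_j\to R_j$ is injective for every $j\ge3$.
\end{prop}

\begin{proof}
The space $(\Omega_R)_j$ is spanned by the forms $x_{a_1}\cdots x_{a_{j-1}}\,dx_{a_j}$ with $a_i\in\cP$. By Lemma~\ref{L:cubic}, such a form is symmetric in $a_1,\dots,a_j$. It is therefore unchanged when two of the $a_i$ are replaced by two elements of $\cP$ with the same sum, because we can first move the $d$ to a third factor.

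Choose a vector $v_i$ spanning $a_i$, and let $U=a_1+\dots+a_j$. We have shown that the form is unchanged when we permute the $v_i$, multiply one by a nonzero scalar, or add a multiple of one to another. These operations transform $(v_1,\dots,v_j)$ into any prescribed basis of $U$ followed by zeros. The form thus depends only on $U$ and $j$, and we denote it by $\eta_{U,j}$.

Suppose that $U$ is not a face. It contains a minimal non-face $U_0$, whose dimension $m$ is at least $3$ because all lines are faces. Write $U_0=p_1+\dots+p_m$ as a sum of points. Then $x_{p_1}\cdots x_{p_m}=0$, and differentiating gives $m\,\eta_{U_0,m}=0$. By hypothesis $m$ is invertible, so $\eta_{U_0,m}=0$. Extending a basis of $U_0$ to a basis of $U$ exhibits $\eta_{U,j}$ as an $R$-multiple of $\eta_{U_0,m}$, so $\eta_{U,j}=0$ as well.

Consequently $(\Omega_R)_j$ is spanned by the $\eta_{U,j}$ with $U\in\cK$ and $\dim U\le j$. Their images $\iota(\eta_{U,j})=e_Ut^j$ are linearly independent.
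\end{proof}

\begin{rem}\label{R:even}
A condition on the degrees of the equations is necessary for any cone. Let $S/J$ be the homogeneous coordinate ring of a finite set of rational points, where $S$ is a polynomial ring with irrelevant ideal $S_+$. The kernel of $\iota$ is the torsion of $\Omega_{S/J}$. Suppose that $\chr k$ divides $j$. Contraction with the Euler field sends $dF$ to $jF=0$ for $F\in J_j$. It therefore induces a surjection $(\Omega_{S/J})_j\to(S_+/S_+J)_j$, through which $\iota$ factors. Hence the torsion of degree $j$ surjects onto the space $(J/S_+J)_j$ of minimal equations of degree $j$.
\end{rem}

\subsection{Bending the branches}

The module $\Omega_R$ still has torsion in degree two. To remove it, we add a quadratic term to the parametrization $x_a=e_at$ without changing the tangent cone. The permitted terms are described by the following forms. In characteristic two they cannot all be written as a skew-symmetric form plus a function of $a+b$, so we work with the whole space.

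\begin{defn}\label{D:admissible}
An \emph{admissible form} is a function $\beta:\cP\times\cP\to k$ such that $\beta(a,b)+\beta(b,a)$ depends only on the subspace $a+b$. It is \emph{supported on} a subspace $W$ if $\beta(a,b)=0$ whenever $a+b\not\subset W$. A \emph{bending} of $\cK$ assigns to each solid $W\in\cK$ an admissible form $\beta_W$ supported on $W$. The bending is \emph{complete} if the $\beta_W$ span the space of all admissible forms.
\end{defn}

\begin{lem}\label{L:dual}
Suppose that $\cK$ is sparse and that $q$ is invertible in $k$. For any bending $(\beta_W)$ there are elements $\varphi_b\in E$, for $b\in\cP$, such that
\begin{equation}\label{E:phi}
\lambda_W(e_a\varphi_b)=\beta_W(a,b)
\end{equation}
for all solids $W\in\cK$ and all $a,b\in\cP$.
\end{lem}

\begin{proof}
Fix a solid $W\in\cK$. Let $\sigma$ be the sum of the $e_H$ over all planes $H\subset W$. For a point $p\subset W$, let $\sigma_p$ be the sum over those planes $H\subset W$ that do not contain $p$. Define
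\[
\psi_{W,0}=e_W-q^{-3}\sigma,\qquad \psi_{W,p}=q^{-2}\sigma_p-q^{-3}(q-1)\sigma .
\]
We claim that for every solid $W'\in\cK$ and all $a,c\in\cP$ with $c\subset W$,
\begin{equation}\label{E:delta}
\lambda_{W'}(e_a\psi_{W,c})=\begin{cases}1&\text{if } W'=W \text{ and } a=c,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
By \eqref{E:mult}, $\lambda_{W'}(e_ae_U)$ equals $1$ if $a+U=W'$ and $0$ otherwise. If $U\subset W$ has dimension at least $3$, then $a+U=W'$ forces $W'=W$ by sparseness, and also $a\subset W$. So we may assume that $W'=W$ and $a\subset W$.

For $a=0$ only the term $e_W$ contributes, which gives \eqref{E:delta}. Suppose that $a$ is a point. There are $q^3$ planes of $W$ avoiding a given point, and $q^3-q^2$ avoiding two given distinct points. Thus $\lambda_W(e_ae_W)=1$ and $\lambda_W(e_a\sigma)=q^3$, while $\lambda_W(e_a\sigma_p)$ equals $q^3$ if $a=p$ and $q^3-q^2$ if $a\ne p$. This proves \eqref{E:delta}.

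Since each $\beta_W$ is supported on $W$, the elements
\[
\varphi_b=\sum_W\ \sum_{c\in\cP,\ c\subset W}\beta_W(c,b)\,\psi_{W,c}
\]
satisfy \eqref{E:phi}.
\end{proof}

For the rest of this section, assume the hypotheses of Lemma~\ref{L:dual}, and fix a bending and elements $\varphi_b$ satisfying \eqref{E:phi}. Let $X=\Spec B$ be a smooth geometrically integral affine curve over $k$, with distinct rational points indexed by $\cK$. Let $I\subset B$ be the ideal of this set of points, and choose $t\in I$ with a simple zero at each of them. This identifies the $I$-adic completion of $B$ with $E[[t]]$. For $a\in\cP$, choose $y_a\in B$ with
\[
y_a\equiv e_at+\varphi_at^2\pmod{t^4}.
\]
We define
\[
A=k[y_a:a\in\cP]+I^4\subset B,\qquad \fm=A\cap I .
\]
In other words, $\Spec A$ is obtained by pinching $X$ along the subscheme defined by $I^4$.

\begin{lem}\label{L:curve}
The scheme $Y=\Spec A$ is a geometrically integral affine curve with normalization $X$, and it is smooth away from the rational point $\fm$. Moreover $\fm^j=A\cap I^j$ for all $j\geq 0$, and taking initial forms in $E[[t]]$ identifies $\bigoplus_j\fm^j/\fm^{j+1}$ with the cone $R$. In particular $\fm^4=I^4$ lies in the conductor, and $A_\fm$ is not regular.
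\end{lem}

\begin{proof}
The subalgebra $A$ has finite codimension in $B$, so $B$ is a finite $A$-module, and $A$ is of finite type by the Artin--Tate lemma. It is geometrically integral because $B$ is. We have $A_f=B_f$ for all $f\in I^4$, and $A/I^4$ is local with residue field $A/\fm=k$. This proves the first sentence.

We next compute the initial forms of elements of $A$. Modulo $t^4$, the products of three of the $y_a$ span $E_3t^3$, and
\[
y_ay_b\equiv e_{a+b}t^2+(e_a\varphi_b+e_b\varphi_a)t^3 .
\]
By \eqref{E:phi}, $\lambda_W$ takes the value $\beta_W(a,b)+\beta_W(b,a)$ on the coefficient of $t^3$, and this value depends only on $a+b$. As $E_3$ is the common kernel of the $\lambda_W$, we get
\begin{equation}\label{E:quadrics}
y_ay_b-y_{a'}y_{b'}\in E_3t^3+t^4E[[t]]\qquad\text{whenever } a+b=a'+b'.
\end{equation}
Hence $A/I^4$ is spanned by $1$, the $y_a$, one product $y_ay_b$ for each subspace $a+b$ of dimension at most $2$, and the $e_Ut^3$ for faces $U$ of dimension at most $3$. The initial forms of these elements are a basis of $\bigoplus_{j\le3}R_j$. Since $I^4\subset A$ and $E_j=E$ for $j\ge4$, it follows that $(A\cap I^j)/(A\cap I^{j+1})=R_j$ for all $j$.

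The ring $R$ is generated in degree one, so $A\cap I^j=\fm^j+(A\cap I^N)$ for every $N\ge j$. Taking $N=4j$ and using $I^{4j}=(I^4)^j\subset\fm^j$, we find $A\cap I^j=\fm^j$. Finally, $\fm/\fm^2=R_1$ has dimension $|\cP|>1$.
\end{proof}

\subsection{The criterion for torsion-freeness}

\begin{prop}\label{P:criterion}
Let $\cK$ be a sparse complex with a complete bending. Suppose that $q\ge3$, and that $q$ and the dimensions of all minimal non-faces are invertible in $k$. Then $\Omega_A$ is torsion-free.
\end{prop}

\begin{proof}
By Lemma~\ref{L:curve} it is enough to treat $M=(\Omega_A)_\fm$. Differentiation of power series gives an $A_\fm$-linear map
\[
\rho:M\to E[[t]]\,dt .
\]
The target is torsion-free, because the domain $A_\fm$ embeds in each factor $k[[t]]$ of $E[[t]]$. We will show that $\rho$ is injective.

For $j\ge1$ set $F^j=\fm^{j-1}M$, so that $d(\fm^j)\subset F^j$. Passing to associated graded modules, $d$ induces a derivation of $R$, and hence maps
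\[
(\Omega_R)_j\to F^j/F^{j+1},\qquad x_{a_1}\cdots x_{a_{j-1}}dx_{a_j}\mapsto y_{a_1}\cdots y_{a_{j-1}}dy_{a_j}.
\]
They are surjective, because the $y_a$ generate $\fm A_\fm$ and the $dy_a$ generate $M$, by Nakayama's lemma. If $\alpha\in F^j$ is represented modulo $F^{j+1}$ by $\bar\alpha\in(\Omega_R)_j$, then checking on the displayed generators gives
\begin{equation}\label{E:leading}
\rho(\alpha)\equiv\iota(\bar\alpha)\,\frac{dt}{t}\pmod{t^jE[[t]]\,dt}.
\end{equation}
By Krull's intersection theorem $\bigcap_jF^j=0$. It therefore suffices to prove that any $\alpha\in F^j$ with $\rho(\alpha)=0$ lies in $F^{j+1}$.

For $j\ge3$ this follows from \eqref{E:leading} and Proposition~\ref{P:cone}. For $j=1$ it follows from \eqref{E:leading} and the linear independence of the $x_a$.

Let $j=2$, and write
\[
\alpha=\sum_{a,b\in\cP}c_{ab}\,y_a\,dy_b+\alpha',\qquad c_{ab}\in k,\quad\alpha'\in F^3 .
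\]
We have
\[
\rho(y_a\,dy_b)\equiv\bigl(e_{a+b}\,t+(e_b\varphi_a+2e_a\varphi_b)\,t^2\bigr)dt\pmod{t^3E[[t]]\,dt}.
\]
By \eqref{E:leading}, $\rho(\alpha')$ is divisible by $t^2$, and its coefficient of $t^2dt$ lies in $E_3$. The vanishing of the coefficient of $t\,dt$ in $\rho(\alpha)$ says that
\begin{equation}\label{E:sums}
\sum_{a+b=U}c_{ab}=0\qquad\text{for every $U$ with $\dim U\le2$.}
\end{equation}
Now apply $\lambda_W$ to the coefficient of $t^2dt$. Using \eqref{E:phi}, we obtain
\[
0=\sum_{a,b}c_{ab}\bigl(\beta_W(b,a)+2\beta_W(a,b)\bigr)=\sum_{a,b}c_{ab}\,\beta_W(a,b).
\]
The second equality holds by \eqref{E:sums}, because $\beta_W(a,b)+\beta_W(b,a)$ depends only on $a+b$.

The bending is complete, so the vector $(c_{ab})\in k^{\cP\times\cP}$ is orthogonal to every admissible form. Let $(\delta_{ab})$ be the standard basis of $k^{\cP\times\cP}$. By definition, the admissible forms are the orthogonal complement of the vectors
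\[
\delta_{ab}+\delta_{ba}-\delta_{a'b'}-\delta_{b'a'},\qquad a+b=a'+b'.
\]
Hence $(c_{ab})$ is a linear combination of these vectors, and $\sum c_{ab}\,y_a\,dy_b$ is the corresponding combination of the forms $d(y_ay_b-y_{a'}y_{b'})$. By \eqref{E:quadrics} and Lemma~\ref{L:curve}, each of these lies in $d(\fm^3)\subset F^3$. Thus $\alpha\in F^3$, as required.
\end{proof}

\section{Existence of sparse complexes}\label{S:sparse}

\subsection{Packing solids through all lines}

To obtain a complete bending, we will place several solids through every line. These solids must not share planes. In characteristic two, their planes must also never include all the planes of some further solid, since that solid would be a minimal non-face of even dimension. We first prove a packing statement that takes care of both points.

We use the general form of the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS16}. Suppose that each event $C$ in a finite family is mutually independent of the other events outside a set $N(C)$, and that there are numbers $0\le\xi_C<1$ with
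\[
\Pr(C)\le \xi_C\prod_{C'\in N(C)}(1-\xi_{C'})\qquad\text{for all } C.
\]
Then with positive probability none of the events occurs.

Call two solids \emph{adjacent} if they contain a common plane. In particular, every solid is adjacent to itself.

\begin{prop}\label{P:packing}
Fix $q$ and an integer $\mu\ge1$, and let $n$ be sufficiently large. Let $(\ell_i)_{i\in\cI}$ be a list in which every line of $\bF_q^n$ occurs exactly $\mu$ times. Then there are solids $W_i\supset\ell_i$ such that
\begin{enumerate}
\item $W_i$ and $W_j$ are not adjacent for $i\ne j$,
\item no solid of $\bF_q^n$ is adjacent to $W_i$ for three distinct indices $i$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose the $W_i$ independently, with $W_i$ uniformly distributed among the solids containing $\ell_i$. Let $\nu=q^3+q^2+q+1$ be the number of planes in a solid. For a plane $H$, the expected number $\pi$ of indices $i$ with $H\subset W_i$ does not depend on $H$, by the symmetry under $\mathrm{GL}_n(\bF_q)$. Summing over all $H$ gives
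\[
\pi=\mu\nu\,\frac{\#\{\text{lines}\}}{\#\{\text{planes}\}}=\mu\nu\,\frac{q^3-1}{q^{n-2}-1}.
\]
Put $\theta=\nu\pi$. For every fixed solid $T$ we then have
\begin{equation}\label{E:theta}
\sum_{j\in\cI}\Pr(W_j\text{ is adjacent to }T)\le\theta .
\end{equation}

For distinct indices, let $C_{\{i,j\}}$ be the event that $W_i$ and $W_j$ are adjacent, and let $C_{\{i,j,l\}}$ be the event that some solid is adjacent to each of $W_i,W_j,W_l$. Fix $i$ and condition on $W_i$. Applying \eqref{E:theta} with $T=W_i$ gives $\sum_j\Pr(C_{\{i,j\}})\le\theta$. There are at most $\nu q^n$ solids $T$ adjacent to $W_i$. Applying \eqref{E:theta} to each of them, and using the independence of $W_j$ and $W_l$, gives $\sum_{\{j,l\}}\Pr(C_{\{i,j,l\}})\le\nu q^n\theta^2$. So the probabilities of all events involving a given index add up to at most
\[
s=\theta+\nu q^n\theta^2 .
\]
Since $\theta=O(q^{-n})$, we have $s\le1/12$ for large $n$.

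Let $N(C)$ be the set of other events sharing an index with $C$. Then $C$ is mutually independent of the remaining events, and the probabilities of the events in $N(C)$ add up to at most $3s$. Setting $\xi_C=2\Pr(C)\le1/6$, we find
\[
\xi_C\prod_{C'\in N(C)}(1-\xi_{C'})\ge2\Pr(C)(1-6s)\ge\Pr(C).
\]
By the local lemma, some choice of the $W_i$ avoids all of these events.
\end{proof}

\subsection{Proof of the main theorem}\label{SS:proof}

\begin{lem}\label{L:span}
The space of admissible forms is spanned by the admissible forms that are supported on a line. Those supported on a given line form a space of dimension at most $(q+2)^2$.
\end{lem}

\begin{proof}
Let $\beta$ be admissible. For $\dim U\le2$, let $\beta^U$ agree with $\beta$ on the pairs $(a,b)$ with $a+b=U$ and vanish on all other pairs. Then $\beta^U$ is admissible and is supported on any line containing $U$, and $\beta=\sum_U\beta^U$. The bound on the dimension holds because a line contains exactly $q+2$ elements of $\cP$.
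\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Take $q=3$ if $\chr k\ne3$, and $q=4$ if $\chr k=3$. Apply Proposition~\ref{P:packing} with $\mu=(q+2)^2$ to obtain $n$ and solids $W_i\supset\ell_i$. These solids are pairwise distinct by part (1) of that proposition. We define a complex $\cK$ as follows.
\begin{itemize}
\item If $\chr k\ne3$, and in particular in characteristic two, the faces are the subspaces of the $W_i$.
\item If $\chr k=3$, the faces are the $W_i$ and all subspaces of dimension at most $3$.
\end{itemize}
In both cases every line is a face, the solids of $\cK$ are exactly the $W_i$, and $\cK$ is sparse.

We determine the dimensions of the minimal non-faces. A subspace of dimension at least $5$ properly contains two distinct adjacent solids. These cannot both be faces, so the subspace is not a minimal non-face. If $\chr k=3$, it follows that all minimal non-faces have dimension $4$.

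If $\chr k\ne3$, suppose that a solid $T$ is a minimal non-face, and choose three distinct planes in $T$. Each of them lies in some $W_i$. Any two of them span $T$, and $T$ is not one of the $W_i$, so the three indices are distinct. This contradicts part (2) of Proposition~\ref{P:packing}. Hence all minimal non-faces have dimension $3$. In both cases, $q$ and the dimensions of the minimal non-faces are invertible in $k$.

For each line $\ell$ there are $(q+2)^2$ indices $i$ with $\ell_i=\ell$. By Lemma~\ref{L:span}, we can choose forms $\beta_{W_i}$ for these indices that span the space of admissible forms supported on $\ell$. Each $\beta_{W_i}$ is then supported on $W_i$, and by the same lemma the resulting bending is complete.

It remains to choose a smooth geometrically integral affine curve $X$ with at least $|\cK|$ rational points. If $k$ is infinite, take $X=\bA^1_k$. If $k$ is finite of characteristic $p$, take the \'etale cover of $\Spec k[u]$ defined by
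\[
v_i^p-v_i=u^{pi+1},\qquad 1\le i\le m,
\]
where $p^m\ge|\cK|$. It has $p^m$ rational points over $u=0$. Every nontrivial $\bF_p$-linear combination of the right-hand sides is a polynomial of degree prime to $p$, and so is not of the form $g^p-g$ with $g\in\bar k(u)$. By Artin--Schreier theory the cover is geometrically integral.

Let $A$ be the algebra constructed from $\cK$, the bending and $X$. Assertions (1) and (3) of the theorem, and the statement about the normalization, follow from Lemma~\ref{L:curve}. Assertion (2) is Proposition~\ref{P:criterion}.
\end{proof}

\begin{rem}
The singular point of $Y$ has one smooth branch for each face of $\cK$, since $y_0$ is a local parameter at each of the chosen points of $X$. It is not Gorenstein. Indeed, the submodule $(I^3+A)/A\cong E/E_3$ of $B/A$ is annihilated by $\fm$, so the Cohen--Macaulay type of $A_\fm$ is at least the number of solids in $\cK$.
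\end{rem}

\begin{thebibliography}{CGW98}

\bibitem[AS16]{AS16}
N.~Alon and J.~H.~Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem[Ba77]{Ba77}
R.~Bassein, \emph{On smoothable curve singularities: local methods}, Math. Ann. \textbf{230} (1977), 273--277.

\bibitem[Be63]{Be63}
R.~Berger, \emph{Differentialmoduln eindimensionaler lokaler Ringe}, Math. Z. \textbf{81} (1963), 326--354.

\bibitem[Be94]{Be94}
R.~W.~Berger, \emph{Report on the torsion of the differential module of an algebraic curve}, in: Algebraic Geometry and its Applications, Springer, New York, 1994, 285--303.

\bibitem[CGW98]{CGW98}
G.~Corti\~nas, S.~C.~Geller and C.~A.~Weibel, \emph{The Artinian Berger conjecture}, Math. Z. \textbf{228} (1998), 569--588.

\bibitem[Ga26]{Ga26}
Y.~Gao, \emph{Counterexamples to Berger's conjecture and its Artinian analogue}, arXiv:2612.33754 (2026).

\bibitem[Gl57]{Gl57}
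A.~M.~Gleason, \emph{Measures on the closed subspaces of a Hilbert space}, J. Math. Mech. \textbf{6} (1957), 885--893.

\bibitem[Sc70]{Sc70}
G.~Scheja, \emph{Differentialmoduln lokaler analytischer Algebren}, Schriftenreihe des Mathematischen Instituts der Universit\"at Fribourg, Heft 2, 1970.

\bibitem[So67]{So67}
L.~Solomon, \emph{The Burnside algebra of a finite group}, J. Combinatorial Theory \textbf{2} (1967), 603--615.

\bibitem[Ul81]{Ul81}
B.~Ulrich, \emph{Torsion des Differentialmoduls und Kotangentenmodul von Kurvensingularit\"aten}, Arch. Math. (Basel) \textbf{36} (1981), 510--523.

\end{thebibliography}

\end{document}
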